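\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title[Reflection symmetries by counting translates]{Reflection symmetries of almost periodic functions by counting translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damanik and Killip used Fourier analysis on the hull of an almost periodic function to show that, unless the function is limit periodic, the elements which are even up to an error $\varepsilon$ have Haar measure $O(\varepsilon)$. We give a short proof based on the triangle inequality: this set of elements has at least $\delta/(3\varepsilon)$ disjoint translates, where $\delta$ is the distance from the function to the periodic functions. An example shows that the resulting bound is optimal up to a numerical factor.
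\end{abstract}
\maketitle

\section{Introduction}

This note concerns the question of how many elements of an almost periodic hull can be nearly even. We work in the space $\ell^\infty(\ZZ)$ of bounded real functions on $\ZZ$, with the metric $d(g,g')=\sup_n|g(n)-g'(n)|$. The translation and the reflection,
$$
[Tg](n)=g(n+1), \qquad [Rg](n)=g(-n),
$$
are isometries of this space and satisfy $RT=T^{-1}R$.

The hull $U$ of $f\in\ell^\infty(\ZZ)$ is the closure of $\{T^mf:m\in\ZZ\}$, and $f$ is called almost periodic when $U$ is compact. In that case $U$ is a compact abelian group on which $T$ acts as a group translation, and we write $\mu$ for its normalized Haar measure. All we shall use about $\mu$ is that it is a $T$-invariant Borel probability measure.

The nearly even elements form the closed sets
$$
U_{\rm r}(\varepsilon)=\{g\in U: d(Rg,g)\le\varepsilon\}.
$$
We estimate their measure in terms of
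$$
\delta=\inf\{d(f,p): p \text{ is periodic}\}.
$$
By definition, $f$ is limit periodic exactly when $\delta=0$. Our aim is a simple proof of the main theorem of Damanik and Killip \cite[Theorem~1]{dk}, which we state with an explicit constant.

\begin{theorem}\label{main}
If an almost periodic function $f$ is not limit periodic, then
$$
\mu(U_{\rm r}(\varepsilon))\le \frac{3\varepsilon}{\delta}\qquad\text{for every }\varepsilon>0.
$$
\end{theorem}

The interest of this bound comes from the Schr\"odinger operators
$$
[H_gu](n)=u(n+1)+u(n-1)+g(n)u(n),\qquad g\in U,
$$
on $\ell^2(\ZZ)$. For $B>0$ put
$$
U^{(n)}=\{g\in U: d(RT^{2n}g,g)\le e^{-Bn}\},\qquad U_{\rm rs}=\limsup_{n\to\infty}U^{(n)}.
$$
Jitomirskaya and Simon \cite{js} showed that, for a suitable $B$ depending on $f$, the operator $H_g$ has no eigenvalues when $g\in U_{\rm rs}$. They also showed that this covers a generic set of $g$ if $f$ is even. As observed in \cite[Theorem~2]{dk}, Theorem~\ref{main} implies that the set is nevertheless small in measure.

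\begin{theorem}\label{null}
Under the hypotheses of Theorem~\ref{main}, $U_{\rm rs}$ is a $\mu$-null set for every $B>0$.
\end{theorem}

Both theorems can fail for limit periodic $f$; see \cite[Theorem~3]{dk}. A related zero measure result for primitive substitutions is due to Damanik and Zare \cite{dz}.

The proof of Theorem~\ref{main} in \cite{dk}, the only earlier one known to us, goes through the dual group of $U$. It uses uniform summability of almost periodic Fourier series to find an irrational frequency of $f$, and then applies Parseval's identity and the distribution of the corresponding character. The proof below needs no harmonic analysis. A function with two approximate centers of symmetry has twice their distance as an almost period. Hence the translates of $U_{\rm r}(\varepsilon)$ by $j$ and $k$ are disjoint unless $2(j-k)$ is an almost period, and it only remains to count.

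The ingredients of this argument are familiar. That two reflections compose to a translation is classical, as is the use of disjoint translates to bound an invariant measure. Proposition~\ref{values} below is a quantitative relative of the known fact that an almost periodic function with totally disconnected hull is limit periodic; see Avila \cite[Section~2]{a} and Damanik--Fillman \cite[Section~6]{df}. In particular, the device of following the multiples of an almost period and comparing with a periodic function appears in the proof of \cite[Lemma~2.2]{a}. None of the results just cited is used in our proofs.

Section 2 contains an observation about the distances between translates of $f$. Theorems~\ref{main} and~\ref{null} are proved in Section 3, and Section 4 tests the bound on an example.

\section{Preliminaries}

Let $f$ be almost periodic and set
$$
\rho(m)=d(T^{2m}f,f),\qquad m\in\ZZ.
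$$
Since $T$ is an isometry, $\rho$ is even and
\begin{equation}\label{same}
d(T^{2j}g,T^{2k}g)=\rho(j-k)
\end{equation}
whenever $g$ is a translate of $f$. By continuity, \eqref{same} holds for all $g\in U$. Taking $g=f$, the triangle inequality gives
\begin{equation}\label{lip}
|\rho(j)-\rho(k)|\le\rho(j-k).
\end{equation}

\begin{prop}\label{values}
For all $\varepsilon>0$ and $0\le t<\delta$, the function $\rho$ takes a value in $[t,t+\varepsilon)$.
\end{prop}

\begin{proof}
By compactness, two terms of the sequence $f,T^2f,T^4f,\ldots$ are less than $\varepsilon$ apart. Thus $\rho(q)<\varepsilon$ for some $q\ge1$. Let $p$ be the $2q$-periodic function which agrees with $f$ on $\{0,\ldots,2q-1\}$. Then
$$
t<\delta\le d(f,p)=\sup_{0\le r<2q,\ k\in\ZZ}|f(r+2kq)-f(r)|\le\sup_{k\ge0}\rho(kq).
$$
So the sequence $\rho(0),\rho(q),\rho(2q),\ldots$ starts at $0$ and at some point exceeds $t$. By \eqref{lip}, its steps are smaller than $\varepsilon$. Its first term which is at least $t$ therefore lies in $[t,t+\varepsilon)$.
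\end{proof}

\section{The measure of $U_{\rm r}(\varepsilon)$ and of the Jitomirskaya--Simon set}

We now count disjoint translates of $U_{\rm r}(\varepsilon)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Since $d(RT^mg,T^mg)=d(T^{-m}Rg,T^mg)=d(Rg,T^{2m}g)$, the translates of $U_{\rm r}(\varepsilon)$ are the sets
\begin{equation}\label{translates}
A_m=T^{-m}U_{\rm r}(\varepsilon)=\{g\in U: d(Rg,T^{2m}g)\le\varepsilon\}.
\end{equation}
If $g\in A_j\cap A_k$, then $T^{2j}g$ and $T^{2k}g$ are both within $\varepsilon$ of $Rg$. By \eqref{lip} and \eqref{same}, this forces $|\rho(j)-\rho(k)|\le 2\varepsilon$.

Let $N=\lceil\delta/(3\varepsilon)\rceil$. For $i=0,\ldots,N-1$, Proposition~\ref{values} provides an integer $m_i$ with
$$
3i\varepsilon\le\rho(m_i)<(3i+1)\varepsilon.
$$
Any two of these values differ by more than $2\varepsilon$, so the $N$ sets $A_{m_i}$ are pairwise disjoint. Each has measure $\mu(U_{\rm r}(\varepsilon))$, whence $\mu(U_{\rm r}(\varepsilon))\le 1/N\le 3\varepsilon/\delta$.
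\end{proof}

For completeness we include the application, deduced as in \cite{dk}.

\begin{proof}[Proof of Theorem~\ref{null}]
As $R$ is an isometric involution, $d(RT^{2n}g,g)=d(Rg,T^{2n}g)$. Comparing with \eqref{translates}, we see that $U^{(n)}=T^{-n}U_{\rm r}(e^{-Bn})$, and so $\mu(U^{(n)})\le 3e^{-Bn}/\delta$. These bounds are summable over $n\ge1$, and the Borel--Cantelli lemma gives $\mu(U_{\rm rs})=0$.
\end{proof}

\section{An example}

Consider the almost Mathieu potential $f(n)=\lambda\cos(2\pi\alpha n)$ with $\lambda>0$ and $\alpha$ irrational. A periodic function is constant on the multiples of its period, where $f$ comes arbitrarily close to both $\lambda$ and $-\lambda$. Since also $d(f,0)=\lambda$, we have $\delta=\lambda$.

The hull consists of the functions $g_\theta(n)=\lambda\cos(2\pi(\alpha n+\theta))$, $\theta\in\RR/\ZZ$, and $\mu$ is Lebesgue measure in $\theta$. From
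$$
g_\theta(-n)-g_\theta(n)=2\lambda\sin(2\pi\theta)\sin(2\pi\alpha n)
$$
we get $d(Rg_\theta,g_\theta)=2\lambda|\sin(2\pi\theta)|$. Therefore, for $0<\varepsilon\le2\lambda$,
$$
\mu(U_{\rm r}(\varepsilon))=\frac{2}{\pi}\arcsin\frac{\varepsilon}{2\lambda}\ge\frac{\varepsilon}{\pi\delta}.
$$
Thus only the numerical factor in Theorem~\ref{main} can be improved.

\medskip

\noindent{\it Remark.} Two small changes reduce that factor from $3$ to $1$ for every $f$. First, in Proposition~\ref{values} let $p(n)$ be the average of the infimum and the supremum of $f$ on $n+2q\ZZ$. Then $2d(f,p)\le\sup_k\rho(kq)$, so the proposition holds for all $0\le t<2\delta$. Second, in the proof of Theorem~\ref{main} fix $\eta>0$ and choose $\rho(m_i)\in[t_i,t_i+\eta)$ for each $t_i=i(2\varepsilon+\eta)$ in $[0,2\delta)$. This gives at least $2\delta/(2\varepsilon+\eta)$ disjoint translates. Letting $\eta\to0$ yields $\mu(U_{\rm r}(\varepsilon))\le\varepsilon/\delta$. In the example above, this is the same bound $\varepsilon/\lambda$ that the Fourier argument of \cite{dk} produces.

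\end{document}
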